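\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\allowdisplaybreaks

\begin{document}

\title[The missing terms in every degree]{The missing terms in Ramanujan's\\ theta function identity in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reb\'ak completed Ramanujan's formula for $\varphi(e^{-7\pi\sqrt7})$ with three radicals of trigonometric expressions, and analogues are known in degrees $3$, $5$, and $9$. We determine the terms of the corresponding formula for $\varphi(e^{-n\pi\sqrt n})$ for every $n\ge2$. We prove that they are all radicals of cyclotomic numbers for exactly fourteen values of $n$, the largest being $58$, and we evaluate them in these cases. More generally, for every degree $n\ge4$ and every nome $e^{-\pi\sqrt r}$ with $r$ rational, we decide whether the terms are of this kind. We also express the class invariant $G_{n^3}$ by the terms, for odd $n$.
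\end{abstract}

\maketitle

\section{Introduction}

In Ramanujan's notation \cite[pp.~34--36]{BerndtIII}, for $|xy|<1$ and $|q|<1$,
\[
f(x,y):=\sum_{j=-\infty}^\infty x^{j(j+1)/2}y^{j(j-1)/2},\qquad \varphi(q):=f(q,q)=\sum_{j=-\infty}^\infty q^{j^2}.
\]
We write $(x;q)_\infty:=\prod_{j\ge0}(1-xq^j)$. For a positive rational number $r$ and $q_0=e^{-\pi\sqrt r}$, the class invariant is
\[
G_r:=2^{-1/4}q_0^{-1/24}(-q_0;q_0^2)_\infty=\{4\alpha_r(1-\alpha_r)\}^{-1/24},
\]
where $\alpha_r$ is the square of the singular modulus \cite[p.~183]{BerndtV}.

Let $n\ge2$ be an integer, and let $q=e^{-\pi\sqrt r/n}$. The \emph{terms of degree $n$ at $r$} are the positive numbers
\begin{equation}\label{def:t}
t_k=t_k(n,r):=q^{k^2/n}\frac{f(q^{n+2k},q^{n-2k})}{\varphi(q^n)}=\frac{1}{\varphi(e^{-\pi\sqrt r})}\sum_{j=-\infty}^\infty e^{-\pi\sqrt r\,(j+k/n)^2}.
\end{equation}
They satisfy $t_0=1$ and $t_{-k}=t_k=t_{k+n}$, and
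\begin{equation}\label{dissection}
\frac{\varphi(q^{1/n})}{\varphi(q^n)}=1+t_1+\dots+t_{n-1}.
\end{equation}
For $r=n$, the transformation formula for $\varphi$ turns \eqref{dissection} into
\begin{equation}\label{diagonal}
\varphi(e^{-n\pi\sqrt n})=n^{-3/4}\varphi(e^{-\pi\sqrt n})\{1+t_1+\dots+t_{n-1}\}.
\end{equation}

Page 206 of the lost notebook \cite{RamanujanLost} contains a procedure for finding the terms of degree $7$, later proved by Son \cite{Son}. It also contains the case $n=7$ of \eqref{diagonal}, with three empty parentheses in place of the terms. Reb\'ak \cite[Theorem~4.1]{Rebak} filled them in.

\begin{theorem}[Reb\'ak]\label{thm:Rebak}
We have
\[
\frac{\varphi(e^{-7\pi\sqrt7})}{\varphi(e^{-\pi\sqrt7})}=7^{-3/4}\Bigg\{1+\bigg(\frac{\cos\frac{2\pi}{7}}{2\cos^2\frac{3\pi}{7}}\bigg)^{2/7}+\bigg(\frac{\cos\frac{\pi}{7}}{2\cos^2\frac{2\pi}{7}}\bigg)^{2/7}+\bigg(\frac{\cos\frac{3\pi}{7}}{2\cos^2\frac{\pi}{7}}\bigg)^{2/7}\Bigg\},
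\]
and the three radicals are $2t_1$, $2t_2$, and $2t_3$, in this order.
\end{theorem}

Following a remark of Ramanujan \cite[p.~400]{BerndtIII}, Reb\'ak suggested that the septic identity belongs to a general theory. Berndt and Reb\'ak \cite{BerndtRebak} then treated the degrees $3$ and $5$, and Kim and Reb\'ak \cite{KimRebak} the degree $9$. These papers rely on identities special to the degree, and in each of them \eqref{diagonal} again takes a trigonometric form.

We treat all degrees together, and we find exactly how far the trigonometric pattern extends. Call a complex number \emph{trigonometric} if some positive integral power of it lies in $\Qab$, the union of all cyclotomic fields. This includes every product of rational powers of rational expressions, over $\Q$, in sines and cosines of rational multiples of $\pi$. A sum of trigonometric numbers need not be trigonometric. We prove that the terms in \eqref{diagonal} are all trigonometric if and only if
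\begin{equation}\label{fourteen}
n\in\{2,3,4,5,6,7,9,10,13,18,22,25,37,58\}.
\end{equation}

Our tools are classical. The inversion of a transformation of degree $n$ by $n$th roots goes back to Abel and Jacobi. Recovering a complex multiplication from its power series is an idea of Stark \cite{Stark73}. The use of Kronecker's limit formula to compare elliptic and cyclotomic units is due to Kubert and Lang \cite{KubertLang}, Gillard \cite{Gillard}, and Kersey \cite{Kersey}, and our products of sines are explicit instances of that principle.

Sections~\ref{sec:prelim} and \ref{sec:conj} contain the lemmas. In Section~\ref{sec:all}, we obtain the terms in \eqref{diagonal} algebraically from $G_n$, for every $n$. Our main theorem, in Section~\ref{sec:trig}, determines all pairs $(n,r)$ with $n\ge4$ whose terms are trigonometric, and \eqref{fourteen} follows from it. There we also show that, in prime degree, no other choice of trigonometric numbers can fill the parentheses. In Section~\ref{sec:sines}, we evaluate the terms for the degrees \eqref{fourteen}, and in Section~\ref{sec:G}, we deduce $G_{n^3}$. Section~\ref{sec:examples} gives evaluations with $r\ne n$.

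\section{Preliminaries}\label{sec:prelim}

Throughout, $r=a/b$ with coprime positive integers $a$ and $b$, and
\[
m:=ab,\qquad \tau:=i\sqrt r,\qquad L:=\Z+\Z\tau,\qquad P:=\frac{1+\tau}2,\qquad Q:=\frac\tau n.
\]
By the Jacobi triple product identity, with $x=k/n$,
\begin{equation}\label{triple}
\sqrt2\,G_r^2\,t_k=q_0^{x^2-1/12}(-q_0^{1+2x};q_0^2)_\infty(-q_0^{1-2x};q_0^2)_\infty.
\end{equation}

\begin{lemma}\label{lem:basic}
We have
\begin{equation}\label{fourier}
t_j(n,n^4/r)=\frac{\sum_{k=0}^{n-1}t_k(n,r)\cos(2\pi jk/n)}{\sum_{k=0}^{n-1}t_k(n,r)}.
\end{equation}
If $d\mid n$, then
\begin{equation}\label{product}
\prod_{j=0}^{d-1}t_{jn/d}=\frac{\sqrt2\,G_{r/d^2}^2}{(\sqrt2\,G_r^2)^d}\times\begin{cases}1,&d\text{ odd},\\ \alpha_{r/d^2}^{1/4},&d\text{ even}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{fourier}, apply Poisson summation to $\sum_{N\in\Z}e^{2\pi ijN/n-\pi\sqrt r N^2/n^2}$, and divide by the case $j=0$. For \eqref{product}, multiply \eqref{triple} over $x=j/d$ with $-d/2<j\le d/2$. With $q_1=q_0^{1/d}$, the result is $q_1^{-1/12}(-q_1;q_1^2)_\infty^2$ for odd $d$ and $2q_1^{1/6}(-q_1^2;q_1^2)_\infty^2$ for even $d$. The first is $\sqrt2\,G_{r/d^2}^2$, and the second is $\alpha_{r/d^2}^{1/4}$ times the first.
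\end{proof}

With the Jacobi theta functions of \cite[Chapter~21]{WW}, we set
\[
y(z):=-\frac{\theta_1^2(\pi z\mid\tau)}{\theta_3^2(\pi z\mid\tau)},\qquad y_k:=y(kQ).
\]
The function $y$ is even and elliptic of order two for $L$, with a double zero at $0$ and a double pole at $P$. In particular, $y_{n-k}=y_k$. We also set
\[
c:=\frac{1-2\alpha_r}{2\sqrt{\alpha_r(1-\alpha_r)}},\qquad \Pi(Y):=Y(1+2cY-Y^2).
\]
Then $c^2=G_r^{24}-1$, and $c>0$ for $r>1$.

\begin{lemma}\label{lem:y}
There is a constant $\kappa\ne0$ with $(y')^2=\kappa\,\Pi(y)$. Moreover, $0<y_1<\dots<y_{\lfloor n/2\rfloor}$, and
\begin{gather}
t_{k+l}\,t_{k-l}=t_k^2\,t_l^2\,(1+y_ky_l),\label{addition}\\
y_2\,(1+y_1^2)^2=4\,\Pi(y_1).\label{duplication}
\end{gather}
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_r$, and let $S$ be the Jacobian function $\operatorname{sd}$ of modulus $\sqrt\alpha$. Then $y(z)=-\sqrt{\alpha(1-\alpha)}\,S^2(\pi\varphi^2(q_0)z)$. The differential equation and \eqref{duplication} restate the classical formulas \cite[Chapter~22]{WW}
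\[
(S')^2=(1-(1-\alpha)S^2)(1+\alpha S^2),\qquad S(2u)=\frac{2S(u)S'(u)}{1+\alpha(1-\alpha)S^4(u)}.
\]
On the segment from $0$ to $\tau/2$, the quotient $\theta_1/\theta_3$ is purely imaginary, and $y$ is injective because it is even of order two. This gives the inequalities. Finally, \eqref{addition} is the addition formula \cite[pp.~487--488]{WW}
\[
\theta_3(u+v)\theta_3(u-v)\theta_3^2(0)=\theta_3^2(u)\theta_3^2(v)+\theta_1^2(u)\theta_1^2(v),
\]
since $t_k=q_0^{k^2/n^2}\theta_3(\pi kQ)/\theta_3(0)$.
\end{proof}

Let $\omega:=b\tau=\sqrt{-m}$ and $K:=\Q(\omega)$. The ring of multipliers of $L$ is the order $\OO:=\Z[\omega]$, of discriminant $-4m$. Let $C(m)$ be the class group of primitive positive forms of this discriminant, and let $C(m)^2$ be its subgroup of squares. The number $m$ is \emph{idoneal} if $C(m)^2$ is trivial, that is, if every genus consists of one class \cite[\S3]{Cox}. The $j$-invariant of $L$ is \cite[\S12]{Cox}
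\begin{equation}\label{j}
j(\tau)=\frac{(64G_r^{24}-16)^3}{64G_r^{24}}.
\end{equation}

\begin{lemma}\label{lem:class}
\leavevmode
\begin{enumerate}
\item[(i)] The degree of $j(\tau)$ over $\Qab$ is $|C(m)^2|$.
\item[(ii)] If $p$ is an odd prime factor of $m$, then $|C(p^2m)^2|=p\,|C(m)^2|$.
\item[(iii)] $|C(m)|\le2$ if and only if $m\le10$ or $m\in\{12,13,15,16,18,22,25,28,37,58\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $K(j(\tau))$ is Galois over $\Q$, with group $C(m)\rtimes\Z/2\Z$, where the second factor acts by inversion \cite[Lemma~9.3, Theorem~11.1]{Cox}. The commutator subgroup is $C(m)^2$, which gives (i). The kernel of the surjection $C(p^2m)\to C(m)$ has order $p$ \cite[Corollary~7.28]{Cox}, so it consists of squares. This gives (ii). Part (iii) is the solution of the class number one and two problems (see \cite{Watkins}), combined with the class number formula for orders \cite[Theorem~7.24]{Cox}.
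\end{proof}

For an odd square-free divisor $\delta>0$ of $m$, put $\delta^*:=(-1)^{(\delta-1)/2}\delta$. The genus character $\psi_\delta$ of $C(m)$ is given by $\psi_\delta(\Phi)=\leg{N}{\delta}$, where $N$ is any value of the form $\Phi$ prime to $\delta$. Let $R_\Phi(N)$ be the number of representations of $N$ by $\Phi$.

\begin{lemma}\label{lem:genus}
If $m>1$, and if $\delta$ and $N\ge1$ are prime to the conductor of $\OO$, then
\[
\sum_{\Phi\in C(m)}\psi_\delta(\Phi)R_\Phi(N)=2\sum_{dh=N}\leg{d}{\delta}\leg{-4m/\delta^*}{h}.
\]
\end{lemma}

\begin{proof}
The representations correspond two-to-one to the ideals of norm $N$ in the maximal order \cite[\S7]{Cox}. The formula is then Kronecker's factorization of the $L$-function of a genus character \cite[Chapter~II, \S1]{Siegel}.
\end{proof}

\begin{lemma}\label{lem:Kronecker}
The series $Z_k(s):=\sum_{\lambda\in P+kQ+L}|\lambda|^{-2s}$ continues analytically to $s=0$, where $Z_k(0)=0$ and $Z_k'(0)=-2\log(\sqrt2\,G_r^2\,t_k)$.
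\end{lemma}

\begin{proof}
The right-hand side of \eqref{triple} is the absolute value of the Siegel function of $L$ at $P+kQ$. Thus this is Kronecker's second limit formula, in its form at $s=0$; see \cite[Chapter~I]{Siegel}, \cite{Stark80}.
\end{proof}

\section{The conjugates of the terms}\label{sec:conj}

Let $F$ be the real field generated over $\Q$ by all the products $y_ky_l$.

\begin{lemma}\label{lem:F}
The field $F$ is contained in $\Q(t_1,\dots,t_{n-1})$, and it contains $cy_1$, $G_r^{24}$, and $j(\tau)$. Furthermore,
\begin{equation}\label{power}
t_k^{-2n}=\prod_{l=1}^{n-1}(1+y_ky_l).
\end{equation}
In particular, $t_k^{2n}\in F$, and $t_k^n\in F$ if $n$ is odd.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{addition}. Dividing \eqref{duplication} by $y_1$, we see that $cy_1\in F$. Hence $c^2$, $G_r^{24}$, and $j(\tau)$ lie in $F$. If we multiply \eqref{addition} over all $l$ modulo $n$, then $\prod_l t_l^2$ cancels, and \eqref{power} remains. For odd $n$, its factors are equal in pairs.
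\end{proof}

Let $\mathcal G:=\operatorname{Aut}(\C/\Qab)$. If $x\neq0$ is trigonometric, then $\chi_x(\sigma):=\sigma(x)/x$ is a root of unity for $\sigma\in\mathcal G$, and so $\chi_x$ is a character of $\mathcal G$. Eigenvectors with distinct characters are linearly independent. Therefore, a linear relation over $\Qab$ among trigonometric numbers splits into one relation for each character. The next lemma uses this to remove the unknown exponents from the problem.

\begin{lemma}\label{lem:rigid}
Let $n\ge4$. The terms $t_k$ are all trigonometric if and only if $F\subset\Qab$.
\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{power}. Conversely, suppose that the terms are trigonometric. Since $n\ge4$, it is enough to show that $y_k^2$, $y_l^2$, and $y_ky_l$ lie in $\Qab$ whenever $1\le k,l\le n/2$ and $k\ne l$. By \eqref{addition}, the positive numbers
\[
A:=1+y_k^2,\qquad B:=1+y_l^2,\qquad C:=1+y_ky_l
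\]
are trigonometric. From $(C-1)^2=(A-1)(B-1)$, we obtain
\begin{equation}\label{ABC}
C^2+A+B=AB+2C.
\end{equation}
All five summands are positive, so the same characters occur on both sides:
\[
\{\chi_C^2,\chi_A,\chi_B\}=\{\chi_A\chi_B,\chi_C\}.
\]
If neither $\chi_A$ nor $\chi_B$ is trivial, then both differ from $\chi_A\chi_B$, and so $\chi_A=\chi_B=\chi_C\ne\chi_C^2$. Then \eqref{ABC} splits and gives $A+B=2C$, that is, $y_k=y_l$. This contradicts Lemma~\ref{lem:y}.

By symmetry, we may assume that $\chi_A=1$. Then $\chi_C=1$ or $\chi_B=1$. In the first case, $y_k^2$ and $y_ky_l$ lie in $\Qab$, and hence so does $y_l^2$. In the second case, $y_k^2$ and $y_l^2$ lie in $\Qab$, and so $\sigma(C)=1\pm y_ky_l$ for $\sigma\in\mathcal G$. Since $|\sigma(C)|=C$, the sign is plus. Thus $y_ky_l\in\Qab$.
\end{proof}

We now locate $F$ by complex multiplication. The group $U_0:=(\OO\otimes\widehat\Z)^\times$ acts on $K/L$, and we put
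\[
U_1:=\{u\in U_0:uP=P\},\qquad U_2:=\{u\in U_1:uQ=Q\}.
\]
For $u=\xi+\eta\omega$, with $\xi,\eta\in\widehat\Z$, the relation $\omega\tau=-a$ gives
\begin{equation}\label{action}
uP=\frac{(\xi-\eta a)+(\xi+\eta b)\tau}{2},\qquad uQ=\frac{\xi\tau-\eta a}{n}.
\end{equation}
The Artin symbol of $u$ acts on roots of unity through the inverse of the norm $\xi^2+m\eta^2$.

\begin{lemma}\label{lem:CM}
Suppose that $\sigma\in\operatorname{Aut}(\C/K)$ acts on $K^{\mathrm{ab}}$ as the Artin symbol of a finite idele $s$. Then $\sigma$ fixes $j(\tau)$, or $G_r^{24}$, or every element of $F$, if and only if $s$ lies in $K^\times U_0$, or $K^\times U_1$, or $K^\times U_2$, respectively.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:y}, the functions $w=1/y$ and $v=w'/\sqrt\kappa$ identify $\C/L$ with the curve
\[
E:\ v^2=w(w^2+2cw-1),
\]
and $P$ with $(0,0)$. The main theorem of complex multiplication \cite[Theorem~5.4]{Shimura} states that $(E,P,Q)^\sigma$ is isomorphic to $(\C/s^{-1}L,s^{-1}P,s^{-1}Q)$. Isomorphisms between these tori are multiplications by elements of $K^\times$. Hence the three conditions on $s$ say that $\sigma$ preserves the isomorphism class of $E$, of $(E,P)$, and of $(E,P,Q)$, respectively. This proves the first equivalence.

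An isomorphism $E\to E^\sigma$ that preserves $(0,0)$ multiplies $w$ by a constant $\varepsilon$. Comparing coefficients, we see that it exists exactly when $\varepsilon=\pm1$ and $\sigma(c)=\varepsilon c$. This proves the second equivalence. After a possible change of the sign of $v$, it sends $Q$ to $Q^\sigma$ exactly when $\sigma(y_k)=\varepsilon y_k$ for all $k$. Since $cy_1\in F$, such a common sign $\varepsilon$ exists if and only if $\sigma$ fixes $F$.
\end{proof}

\begin{lemma}\label{lem:primepower}
If $n$ is a power of an odd prime and $n\mid a$, then $F\subset K(G_r^{24},e^{2\pi i/n})$.
\end{lemma}

\begin{proof}
Let $\sigma$ fix the field on the right. By Lemma~\ref{lem:CM}, we may take $s=\xi+\eta\omega\in U_1$. Since $\sigma$ fixes $e^{2\pi i/n}$ and $n\mid m$, we have $\xi^2\equiv1\pmod n$, and so $\xi\equiv\pm1\pmod n$. By \eqref{action}, $s\in\pm U_2$. Thus $\sigma$ fixes $F$.
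\end{proof}

\section{The missing terms in every degree}\label{sec:all}

The following procedure needs only the value of $G_n$. In contrast with Ramanujan's septic procedure, it leaves no choice of a root or of an ordering to be settled.

\begin{theorem}\label{thm:all}
Let $r=n\ge2$, so that $c=\sqrt{G_n^{24}-1}$. Put $\rho_0=0$, $\rho_1=-n$, and, for $j\ge1$,
\[
(j+1)(2j+1)\rho_{j+1}=-4c(j^2+n)\rho_j+(j-1)(2j-1)\rho_{j-1}+3n\sum_{i=1}^{j-1}\rho_i\rho_{j-i}.
\]
There are unique polynomials $V$ and $W$ of degree at most $n$ such that $W(0)=1$ and
\begin{equation}\label{pade}
V(Y)\equiv W(Y)\sum_{j=1}^{2n}\rho_jY^j\pmod{Y^{2n+1}}.
\end{equation}
The distinct nonzero roots of $V$ are $y_1<\dots<y_{\lfloor n/2\rfloor}$, and, with $y_{n-k}=y_k$,
\begin{equation}\label{allformula}
\varphi(e^{-n\pi\sqrt n})=n^{-3/4}\varphi(e^{-\pi\sqrt n})\Bigg\{1+\sum_{k=1}^{n-1}\,\prod_{l=1}^{n-1}(1+y_ky_l)^{-1/(2n)}\Bigg\}.
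\end{equation}
If $n$ is a power of an odd prime, then each term is an $n$th root of an element of $\Q\big(G_n^{24},\cos\frac{\pi}{2n}\big)$.
\end{theorem}

\begin{proof}
Here $\tau^2=-n$ and $\tau L\subset L$. The function $y(\tau z)$ is even and elliptic of order $2n$. Hence $y(\tau z)=R(y(z))$ for a rational function $R$ of degree $n$, and $R(Y)=-nY+O(Y^2)$. The zeros of $y(\tau z)$ are the points $lQ$, with $0\le l<n$, and each is double. Therefore, in lowest terms, $R=V_0/W_0$ with
\[
V_0(Y)=-nY\prod_{l=1}^{n-1}\Big(1-\frac{Y}{y_l}\Big),\qquad W_0(0)=1,\qquad\deg W_0\le n.
\]
By Lemma~\ref{lem:y}, $\Pi(Y)R'(Y)^2=-n\,\Pi(R(Y))$. Differentiation gives
\[
2\,\Pi(Y)R''+\Pi'(Y)R'=-n(1+4cR-3R^2).
\]
Comparing the coefficients of $Y^j$, we find that $R(Y)=\sum\rho_jY^j$. Thus $(V_0,W_0)$ satisfies \eqref{pade}. For any solution $(V,W)$, the polynomial $VW_0-V_0W$ has degree at most $2n$ and is divisible by $Y^{2n+1}$, so it is zero. Since $V_0$ has degree $n$ and is prime to $W_0$, and $W(0)=1$, it follows that $(V,W)=(V_0,W_0)$.

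Now \eqref{allformula} follows from \eqref{diagonal} and \eqref{power}. For the last claim, note that $K\subset\Q(e^{\pi i/(2n)})$. By Lemmas~\ref{lem:F} and \ref{lem:primepower}, $t_k^n$ is a real element of $\Q(G_n^{24},e^{\pi i/(2n)})$, as required.
\end{proof}

For example, if $n=3$, then $c=\sqrt3$ and $V(Y)=-Y(Y-\sqrt3)^2$. Hence $t_1+t_2=2^{1/3}$, in agreement with \cite{BerndtRebak}.

\section{The trigonometric cases}\label{sec:trig}

To state our main theorem, we set $g:=g_2g_3$, where
\[
g_2:=\begin{cases}1,&m\equiv1\pmod4,\\2,&m\text{ even},\\4,&m\equiv3\pmod4,\end{cases}\qquad\qquad
g_3:=\begin{cases}3,&m\equiv2\pmod3,\\1,&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $n\ge4$. For $r=a/b\ne1$, the terms of degree $n$ at $r$ are all trigonometric if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $m=ab$ is idoneal and is not divisible by $8$;
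\item[(ii)] $n$ divides $ga$;
\item[(iii)] $n$ is a prime power or twice a prime power.
\end{enumerate}
For $r=1$, they are all trigonometric if and only if $n=4$ or $n=5$.
\end{theorem}

For odd $n\geq5$, conditions (ii) and (iii) simply say that $n$ is a prime power dividing $a$.

\begin{proof}
By Lemma~\ref{lem:rigid}, we must decide when $F\subset\Qab$. Since $j(\tau)\in F$, Lemma~\ref{lem:class}(i) shows that $m$ has to be idoneal, and we assume this from now on. Let
\[
T:=\{\xi+\eta\omega:\ \xi,\eta\in\widehat\Z,\ \xi^2+m\eta^2=1\}\subset U_0.
\]
Every $\sigma\in\mathcal G$ fixes $K$ and $j(\tau)$, so by Lemma~\ref{lem:CM} it acts on $K^{\mathrm{ab}}$ as the Artin symbol of some $u\in U_0$. Since $\sigma$ fixes all roots of unity, $u\in T$. Conversely, the Artin symbol of each $u\in T$ extends to an element of $\mathcal G$. As $K^\times\cap U_0=\OO^\times$, Lemma~\ref{lem:CM} shows that $F\subset\Qab$ if and only if
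\begin{equation}\label{criterion}
T\subset\OO^\times U_2.
\end{equation}

The components of an element of $T$ at different primes $\ell$ can be chosen independently. We find the least possible $\ell$-adic valuation of $\eta$.

Let $\ell$ be odd. Every solution of $\xi^2+m\eta^2\equiv1\pmod\ell$ lifts to $\Z_\ell$. If $\ell\mid m$, we can take $\eta=1$. Otherwise, there are $\ell-\leg{-m}{\ell}$ solutions, of which two have $\eta\equiv0$. Thus $\eta$ can be a unit unless $\ell=3$ and $m\equiv2\pmod3$. In that case $3\mid\eta$, and $\eta=3$ occurs.

Let $\ell=2$, and recall that a $2$-adic unit is a square exactly when it is $1$ modulo $8$. If $8\mid m$, then $\eta=1$ occurs. If $m\equiv1$ or $5\pmod8$, then an odd $\eta$ occurs, with $\xi=0$ or $\xi=2$, respectively. If $m\equiv3\pmod4$, then reduction modulo $8$ forces $4\mid\eta$, and $\eta=4$ occurs. If $m\equiv2,4,6\pmod 8$, then it forces $2\mid\eta$, and $\eta=2$ occurs. In summary, if $8\nmid m$, the possible values of $\eta$ generate the ideal $g\widehat\Z$.

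Suppose that $m>1$, so that $\OO^\times=\{\pm1\}$. By \eqref{action}, the inclusion \eqref{criterion} says that every $u=\xi+\eta\omega\in T$ satisfies
\begin{equation}\label{three}
uP=P,\qquad n\mid\eta a,\qquad \xi\equiv\pm1\pmod n.
\end{equation}
If $m$ is odd, then $a$, $b$, and $\xi+\eta$ are odd, and so $uP=P$. If $m$ is even, then $\xi$ and one of $a,b$ are odd, and so $uP=P$ exactly when $\eta$ is even. Hence the first requirement in \eqref{three} is equivalent to $8\nmid m$. Given this, the second is equivalent to (ii).

If (iii) fails, then $n=n_1n_2$ with coprime $n_1,n_2\ge3$. Take $\eta=0$, and let $\xi$ be $-1$ at the primes dividing $n_1$ and $1$ at the others. This violates the third requirement. Conversely, assume (i)--(iii). Then $n$ divides $\xi^2-1=-(\eta a)(\eta b)$. This gives $\xi\equiv\pm1\pmod n$, except possibly when $n$ is a power of $2$. In that case $ga$ is even, so $m\not\equiv1\pmod4$, and $\eta$ is even. Then $2n\mid\xi^2-1$, and again $\xi\equiv\pm1\pmod n$.

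Finally, let $m=1$. Then $T$ fixes $P$, and $uQ=Q$ means that $u\equiv1\pmod n$. Thus \eqref{criterion} says that the image of $T$ modulo $n$ consists of the four elements $\pm1,\pm i$. The order of this image is multiplicative in $n$. For an odd prime power $\ell^j$, it is $\ell^{j-1}\big(\ell-\leg{-1}{\ell}\big)$. It is $2$ for $n=2$ and $4$ for $n=4$. It exceeds $4$ when $8\mid n$, because $\eta=4$ occurs $2$-adically. Hence, for $n\ge4$, it equals $4$ exactly when $n=4$ or $n=5$.
\end{proof}

The case $(n,r)=(7,1)$ shows that the terms in Reb\'ak's value of $\varphi(e^{-49\pi})$ \cite[Section~7]{Rebak} cannot all be brought into the form of Theorem~\ref{thm:Rebak}. The next result does not depend on the completeness of Euler's list of idoneal numbers.

\begin{theorem}\label{thm:fourteen}
Let $n\ge2$. The terms in \eqref{diagonal} are all trigonometric if and only if $n$ is one of the fourteen numbers \eqref{fourteen}.
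\end{theorem}

\begin{proof}
For $n=2$, we have $t_1=\alpha_2^{1/4}=(\sqrt2-1)^{1/2}$, and for $n=3$, we have $t_1=2^{-2/3}$. For $n\ge4$, we apply Theorem~\ref{thm:main} with $a=m=n$. Its conditions say that $n$ is idoneal and equal to $4$, $p^j$, or $2p^j$, for an odd prime $p$. For $n$ of this form, the discriminant $-4n$ has at most two genera \cite[Theorem~3.15]{Cox}. Thus $n$ is idoneal exactly when $|C(n)|\le2$, and Lemma~\ref{lem:class}(iii) gives the list.
\end{proof}

One could still try to fill the empty parentheses with numbers other than the $2t_k$. In prime degree, this is impossible.

\begin{theorem}\label{thm:unique}
Let $n=p\ge5$ be a prime that divides $a$ exactly once. Suppose that
\[
\frac{\varphi(q^{1/p})}{\varphi(q^p)}=1+x_1+\dots+x_{(p-1)/2}
\]
with trigonometric numbers $x_i$. Then the $x_i$ are $2t_1,\dots,2t_{(p-1)/2}$ in some order. In particular, for a prime $p\geq5$, an identity
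\[
\varphi(e^{-p\pi\sqrt p})=p^{-3/4}\varphi(e^{-\pi\sqrt p})\{1+x_1+\dots+x_{(p-1)/2}\}
\]
with trigonometric $x_i$ exists if and only if $p\in\{5,7,13,37\}$, and it is then unique up to order.
\end{theorem}

\begin{proof}
Let $H:=\Qab(G_r^{24})$. By Lemmas~\ref{lem:F} and \ref{lem:primepower}, $F\subset H$ and $t_1^p\in H$. By \eqref{addition} with $l=1$ and induction, $t_k/t_1^{k^2}\in H$ for every $k$.

Suppose that $t_1\in H$. Then all the $t_k$ lie in $H$. By \eqref{fourier}, so do the terms at $r':=p^4/r$, and hence $j(i\sqrt{r'})\in H$ by Lemma~\ref{lem:F}. In lowest terms, $r'$ has numerator $p^3b$ and denominator $a/p$, whose product is $p^2m$. Lemma~\ref{lem:class}(i),(ii) therefore gives $[H:\Qab]\ge p\,|C(m)^2|$. On the other hand, \eqref{j} gives $[H:\Qab]\le3\,|C(m)^2|$. This contradiction shows that $t_1\notin H$.

Consequently, some $\sigma\in\operatorname{Aut}(\C/H)$ multiplies $t_1$ by a primitive $p$th root of unity $\zeta$, and then $\sigma(t_k)=\zeta^{k^2}t_k$. For $1\le k\le(p-1)/2$, these eigenvalues are distinct. Each nonzero $x_i$ is also an eigenvector of the $\Qab$-linear map $\sigma$. Since $\sum x_i=\sum2t_k$, each of the $(p-1)/2$ eigenspaces in question contains at least one nonzero $x_i$, hence exactly one, and this $x_i$ equals $2t_k$. The last assertion follows from Theorem~\ref{thm:fourteen}.
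\end{proof}

\section{The terms as products of sines}\label{sec:sines}

\begin{lemma}\label{lem:sines}
Let $\gamma$ be a function on $(\Z/M\Z)^2$ with $\gamma(-d,-h)=-\gamma(d,h)$ and $\gamma(d,0)=\gamma(0,h)=0$. Suppose that, for some $\beta>0$,
\[
Z_k(s)=\beta^s\sum_{d,h\ge1}\gamma(d,h)(dh)^{-s},\qquad\operatorname{Re}s>1.
\]
Then
\begin{equation}\label{sineformula}
\log(\sqrt2\,G_r^2\,t_k)=\frac18\sum_{0<d,h<M}\big(\gamma(d,h)+\gamma(h,d)\big)\Big(1-\frac{2h}M\Big)\log\Big(2\sin\frac{\pi d}M\Big).
\end{equation}
\end{lemma}

\begin{proof}
With the Hurwitz zeta function, put $\zeta_d^\pm(s):=\zeta(s,d/M)\pm\zeta(s,1-d/M)$. We split the series into residue classes and pair $(d,h)$ with $(M-d,M-h)$. This gives
\[
Z_k(s)=\frac14\Big(\frac{\beta}{M^2}\Big)^s\sum_{0<d,h<M}\big(\gamma(d,h)+\gamma(h,d)\big)\zeta_d^+(s)\zeta_h^-(s).
\]
We have $\zeta(0,x)=\frac12-x$ and $\zeta'(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$ \cite[Chapter~13]{WW}. Hence $\zeta_d^+(0)=0$, $(\zeta_d^+)'(0)=-\log(2\sin(\pi d/M))$, and $\zeta_h^-(0)=1-2h/M$. Now apply Lemma~\ref{lem:Kronecker}.
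\end{proof}

A single formula covers the ten degrees in \eqref{fourteen} other than $2$, $3$, $4$, and $7$.

\begin{theorem}\label{thm:sines}
Let $r=n\in\{5,6,9,10,13,18,22,25,37,58\}$, and let $p$ be the odd prime factor of $n$. For $p\nmid k$, put $\nu_k:=\big((n+2k)^2+n\big)/2$. Then
\[
t_k=\frac1{\sqrt2\,G_n^2}\prod_{\substack{0<h<2n\\ \gcd(h,2n)=1}}\bigg|2\sin\frac{\pi\nu_k\bar h}{4n}\bigg|^{\leg{-4n}{h}\frac{2n-h}{4n}},
\]
where $\bar h$ is an inverse of $h$ modulo $4n$.
\end{theorem}

\begin{proof}
Write $\chi(h)=\leg{-4n}{h}$. The points of $P+kQ+L$ are
\begin{equation}\label{points}
\lambda=\frac Y2+\frac{X\tau}{2n},\qquad X\equiv n+2k\pmod{2n},\quad Y\text{ odd}.
\end{equation}
For these points, $X^2+nY^2\equiv2\nu_k\pmod{8n}$. Thus $2n|\lambda|^2=(X^2+nY^2)/2$ is an integer congruent to $\nu_k$ modulo $4n$. Since $n\equiv1,2\pmod4$ and $\nu_k\equiv2k^2\pmod p$, the number $\nu_k$ is prime to $2n$.

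Conversely, let $N\equiv\nu_k\pmod{4n}$ be positive. The group $C(n)$ has order two, and its nontrivial class contains $2X^2+2XY+\frac{n+1}2Y^2$ or $2X^2+\frac n2Y^2$, according as $n$ is odd or even. Twice any value of this form is a square modulo $p$. In each of our cases $\leg2p=-1$, while $2N\equiv4k^2\pmod p$. Hence this form does not represent $2N$. The conductor of $\OO$ is $1$ or $p$, so by Lemma~\ref{lem:genus} with $\delta=1$, the equation
\[
X^2+nY^2=2N
\]
has exactly $2\sum_{h\mid N}\chi(h)$ solutions. In each solution, $Y$ is odd and $X\equiv n\pmod2$, because $2N\equiv2\pmod4$. Then $X^2\equiv(n+2k)^2\pmod{8n}$, and so $X\equiv\pm(n+2k)\pmod{2n}$, with exactly one sign. Thus half of the solutions satisfy \eqref{points}, and
\[
Z_k(s)=(2n)^s\sum_{dh\equiv\nu_k\ (\mathrm{mod}\ 4n)}\chi(h)(dh)^{-s}.
\]

For $N=\nu_k$ there is a solution, so $\sum_{h\mid\nu_k}\chi(h)\ne0$. Replacing $h$ by $\nu_k/h$ in this sum shows that $\chi(\nu_k)=1$. Hence $\chi(d)=\chi(h)$ whenever $dh\equiv\nu_k\pmod{4n}$. Lemma~\ref{lem:sines}, with $M=4n$, now gives
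\[
\log(\sqrt2\,G_n^2\,t_k)=\frac14\sum_{\substack{0<h<4n\\ \gcd(h,2n)=1}}\chi(h)\Big(1-\frac h{2n}\Big)\log\bigg|2\sin\frac{\pi\nu_k\bar h}{4n}\bigg|.
\]
The summands for $h$ and $4n-h$ are equal, and the theorem follows.
\end{proof}

The remaining terms for the degrees \eqref{fourteen} are classical, apart from those for $n=7$, which are in Theorem~\ref{thm:Rebak}. Whenever the indices are integers,
\[
t_{n/2}=\alpha_r^{1/4},\qquad t_{n/3}=\frac{G_{r/9}}{\sqrt2\,G_r^3},
\]
by \eqref{def:t} and \eqref{product}. The cases $d=4$ and $d=6$ of \eqref{product} then give $t_{n/4}$ and $t_{n/6}$, which are needed for $n=4$ and $n=18$. For $n=25$, we have $1+2t_5+2t_{10}=\varphi(e^{-\pi/5})/\varphi(e^{-5\pi})=\sqrt5$, and $2t_5t_{10}=G_{25}^{-5}$ by \eqref{product}, where $G_{25}=(1+\sqrt5)/2$. Since $t_5>t_{10}$ \cite[Lemma~3.2]{Rebak},
\[
2t_5=G_{25}^{-1}+5^{1/4}G_{25}^{-5/2},\qquad 2t_{10}=G_{25}^{-1}-5^{1/4}G_{25}^{-5/2}.
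\]

We write out the case of degree $13$, the first prime after $7$ for which Ramanujan's pattern persists.

\begin{theorem}\label{thm:13}
With $[j]:=|2\sin j\theta|$, let
\[
\Lambda(\theta):=\frac{[1]^{25}\,[3]^{9}\,[7]^{11}\,[11]^{7}\,[15]^{19}\,[19]^{15}\,[23]^{17}\,[25]}{[5]^{5}\,[9]^{3}\,[17]^{23}\,[21]^{21}}.
\]
Then
\[
\frac{\varphi(e^{-13\pi\sqrt{13}})}{\varphi(e^{-\pi\sqrt{13}})}=13^{-3/4}\Bigg\{1+\sqrt{\sqrt{13}-3}\sum_{\nu\in\{5,7,11,15,19,21\}}\Lambda\Big(\frac{\nu\pi}{52}\Big)^{1/52}\Bigg\}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:sines} with $G_{13}^4=(3+\sqrt{13})/2$ \cite[p.~190]{BerndtV}. The product there is $\Lambda(\pi\nu_k/52)^{1/52}$. Up to sign, $\nu_1,\dots,\nu_6$ are congruent to $15,5,21,19,11,7$ modulo $52$.
\end{proof}

\section{The class invariant $G_{n^3}$}\label{sec:G}

\begin{theorem}\label{thm:G}
If $n\ge3$ is odd and $t_k=t_k(n,n)$, then
\[
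G_{n^3}^{\,n}=2^{-(n-1)/4}\,G_n\prod_{j=1}^{(n-1)/2}\frac{\sum_{k=0}^{n-1}t_k}{\sum_{k=0}^{n-1}t_k\cos(2\pi jk/n)}.
\]
\end{theorem}

\begin{proof}
Use \eqref{product} with $r=n^3$ and $d=n$, substitute the values of $t_j(n,n^3)$ from \eqref{fourier}, and take positive square roots.
\end{proof}

For $n=7$, this expresses $G_{343}$ by the radicals of Theorem~\ref{thm:Rebak}, without the further cubic equation solved in \cite[Theorem~5.1]{Rebak}. Together with Theorem~\ref{thm:sines}, it gives closed forms for $G_{2197}$ and $G_{50653}$.

\section{Examples for \eqref{dissection}}\label{sec:examples}

The method of Section~\ref{sec:sines} also applies when $r\ne n$.

\begin{theorem}\label{thm:other}
Let $m=ab\equiv1,2\pmod4$ be idoneal. Let $n\mid a$ be a power of an odd prime $p$, such that $m/n$ is square-free and prime to $p$. Put $A:=a/n$ and $B:=bn$, and let $\Delta$ be the set of positive odd divisors of $m/n$. If $p\nmid k$, then \eqref{sineformula} holds with $M=4m$, where
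\[
\gamma(d,h)=\frac1{|\Delta|}\sum_{\delta\in\Delta}\leg{(A+B)d}{\delta}\leg{-4m/\delta^*}{h}\qquad\text{if } dh\equiv A(n+2k)^2+B\pmod{4n},
\]
and $\gamma(d,h)=0$ otherwise.
\end{theorem}

\begin{proof}
The form $\Phi:=AX^2+BY^2$ is primitive, of discriminant $-4m$. Put $\nu:=A(n+2k)^2+B$. For the points \eqref{points}, we have $4B|\lambda|^2=\Phi(X,Y)\equiv\nu\pmod{4n}$. Conversely, suppose that $\Phi(X,Y)=N\equiv\nu\pmod{4n}$. Since $AB\equiv1,2\pmod4$, reduction modulo $4$ shows that $X$ and $Y$ are odd. Reduction modulo $n$ gives $X\equiv\pm2k\pmod n$, with exactly one sign. Hence
\[
Z_k(s)=\frac{(4B)^s}{2}\sum_{N\equiv\nu\ (\mathrm{mod}\ 4n)}R_\Phi(N)N^{-s}.
\]

As $m\equiv1,2\pmod4$, the characters $\psi_\ell$, for the odd primes $\ell\mid m$, separate the genera \cite[\S3]{Cox}, and here these are single classes. The conductor of $\OO$ is a power of $p$, so Lemma~\ref{lem:genus} applies to $N$ and to every $\delta\in\Delta$. We multiply it by $\psi_\delta(\Phi)=\leg{A+B}{\delta}$ and average over $\Delta$. On the left, only those classes remain that agree with $\Phi$ under all $\psi_\ell$ with $\ell\ne p$. If such a class represents $N$, it also agrees with $\Phi$ under $\psi_p$, because $\leg Np=\leg Ap$. It is then the class of $\Phi$. Thus $R_\Phi(N)=2\sum_{dh=N}\gamma(d,h)$.

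The characters in $d$ and $h$ have opposite parities, so $\gamma(-d,-h)=-\gamma(d,h)$. Also $\gamma(d,h)=0$ when $p\mid dh$. Lemma~\ref{lem:sines} completes the proof.
\end{proof}

For instance, the pairs $(n,r)=(7,7/3)$, $(11,11/2)$, and $(59,59/3)$ give identities of Ramanujan's type for
\[
\varphi(e^{-7\pi\sqrt{21}}),\qquad\varphi(e^{-11\pi\sqrt{22}}),\qquad\text{and}\qquad\varphi(e^{-59\pi\sqrt{177}}).
\]
When $m$ runs through Euler's $65$ idoneal numbers \cite[\S3]{Cox}, the odd degrees allowed by Theorem~\ref{thm:main} are
\[
5,\ 7,\ 9,\ 11,\ 13,\ 17,\ 19,\ 23,\ 25,\ 29,\ 31,\ 37,\ 59,
\]
and the septic cases are those with $7\mid a$ and
\[
m\in\{7,21,28,42,70,105,133,210,273,357,385,462,1365\}.
\]
For these $65$ numbers, Theorem~\ref{thm:other} applies to every trigonometric case of odd degree $n\ge7$, except for $n=7$ with $m=7$ or $28$. The terms with $p\mid k$ were given in Section~\ref{sec:sines}.

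The proof of Lemma~\ref{lem:rigid} needs two distinct nonzero values $y_k$. For this reason, we do not classify the trigonometric cases of degrees $2$ and $3$ when $r\ne n$.

\end{document}
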